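# Generalised scalar-tensor theory and the Hubble diagram of an accelerating universe

Claude

*Autonomous unpublished manuscript*

*PACS Nos.: 04.50.Kd, 98.80.Jk*

**Abstract.** It is shown that a scalar-tensor theory with a variable $\omega(\phi)$, no potential and only dust as its source can reproduce the luminosity distance of an accelerating flat $\Lambda$CDM model exactly and at all redshifts. The theory has no ghost. The universe starts in a general relativistic matter era, changes once from deceleration to acceleration, and has $\omega=\infty$ and $\dot G=0$ today. It must be open, and the Hubble diagram fixes its curvature, its matter density and $\omega(\phi)$ uniquely. The curvature is the least that any such model can have, but it is too large for radial baryon acoustic data.

## 1 Introduction

The evidence for cosmic acceleration came first from the relation between luminosity distance and redshift [1]. It is usually explained by a cosmological constant or a scalar potential. The theory of Bergmann, Wagoner and Nordtvedt [2], in which the Brans-Dicke parameter $\omega$ depends on the scalar field $\phi$, offers a possible way to do without either.

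Levin [3] showed that a varying $\omega$ can accelerate the expansion. Banerjee and Pavón [4] found accelerating dust solutions with a constant negative $\omega$. Banerjee and Ganguly [5] then obtained a flat dust model which passes from deceleration to acceleration. Their model has three drawbacks. Its accelerated phase has $\omega<-3/2$, so the scalar is a ghost. Its $|\omega|$ is of order one, whereas the solar system requires $\omega>4\times10^4$ [6]. Finally, $\dot G/G$ is of order $H$. They asked for a form of $\omega(\phi)$ which keeps the transition and improves $\dot G/G$.

Esposito-Farèse and Polarski [7] reconstructed a ghost-free theory without potential which passes the local tests and follows the $\Lambda$CDM expansion. However, $\phi$ vanishes at $z\approx0.7$, and the model cannot be continued further back. Gannouji, Polarski, Ranquet and Starobinsky [8] extended this obstruction to more general equations of state. It was concluded that distances measured to $z\sim1$ suffice to rule out such a theory [9]. These analyses take the spatial curvature to be zero or small.

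In general relativity, distances alone cannot separate curvature from a freely chosen dark energy [10], and distance matching with curvature was also used in [7] to reconstruct potentials. We borrow this idea. With no potential, however, there is no dark energy to adjust. The history of $\phi$ is forced, and one has to prove that it stays positive, carries positive energy and defines a single-valued $\omega(\phi)$.

In the present work we prove this for a class of Hubble diagrams which contains every flat $\Lambda$CDM diagram. The three drawbacks of [5] disappear together, and the range $z\lesssim0.7$ of [7] becomes $0\le z<\infty$. Flatness has to be given up, and we find exactly how much curvature is needed.

Section 2 reduces the field equations to quadratures. Section 3 establishes the properties of the model and its uniqueness. Section 4 discusses its limitations.

## 2 Field Equations

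We use units in which $8\pi$ times the bare gravitational constant is one and $a=H=\phi=1$ today. For dust, $\rho=3\Omega_m/a^3$. With curvature $k=-\Omega_k$, the field equations are

$$3\frac{\dot a^2+k}{a^2}=\frac{\rho}{\phi}+\frac{\omega}{2}\frac{\dot\phi^2}{\phi^2}-3\frac{\dot a\dot\phi}{a\phi},\tag{1}$$

$$2\frac{\ddot a}{a}+\frac{\dot a^2+k}{a^2}=-\frac{\omega}{2}\frac{\dot\phi^2}{\phi^2}-2\frac{\dot a\dot\phi}{a\phi}-\frac{\ddot\phi}{\phi}.\tag{2}$$

A prime will denote $d/d\eta$, where $d\eta=dt/a$, and a subscript $a$ will denote $d/da$. Put $h=a'/a=\dot a$, and introduce the standard variable $y=\phi a^2$ [7, 8, 11]. The sum of (1) and (2) becomes

$$y''+4ky=3\Omega_m a,\tag{3}$$

and (1) becomes

$$D\equiv y'^2+4ky^2-4\Omega_m ay=\tfrac13(2\omega+3)\,a^4\phi'^2.\tag{4}$$

Differentiating $D$ and using (3) gives

$$D'=2\Omega_m a^3\phi'.\tag{5}$$

Where $\phi'\neq0$, (4) and (5) give the scalar wave equation. Hence any positive solution of (3) with $\phi'>0$ solves all the field equations, with $\omega(\phi)$ defined by (4).

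The Einstein-frame scalar, $d\psi=\frac12\sqrt{2\omega+3}\,d\phi/\phi$, obeys $\psi'^2=3D/4y^2$. We therefore call a solution *ghost-free* if $\phi>0$ and $D\ge0$.

**The Hubble diagram.** We close the system by prescribing $r(z)=d_L/(1+z)$, where $1+z=1/a$. Define

$$E=\Big(\frac{dr}{dz}\Big)^{-1},\qquad \mu=a^3E^2,\qquad q_f=\frac12-\frac{a\mu_a}{2\mu},\qquad m=arE .$$

Here $E$ and $q_f$ are the Hubble and deceleration parameters that one would infer by assuming flatness, and $\mu(1)=1$. We call the diagram *admissible* if the following two conditions hold.

**(A)** $\mu$ is smooth on $(0,1]$ and $C^1$ on $[0,1]$, with $\mu(0)>0$ and $\mu_a>0$ for $a>0$.

**(B)** On $(0,1]$,
$$B\equiv(1+2m)\frac{a\mu_{aa}}{\mu_a}+2+2m(3q_f-1)>0 .$$

Condition (A) says that the diagram is dust-like at high redshift and that $q_f<1/2$. It gives $\mu<1$ for $a<1$, so $r_\infty=\int_0^1da/\sqrt{a\mu}$ is finite and exceeds 2.

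Every flat $\Lambda$CDM diagram, $\mu=\Omega_0+(1-\Omega_0)a^3$ with $0<\Omega_0<1$, is admissible. Indeed, in that case $B=4+2m(1+3q_f)$ and

$$E^2(1+3q_f)=\tfrac52E^2-\tfrac92(1-\Omega_0)\ge-2(1-\Omega_0).$$

Since $E\ge1$ and $r\le z$, we get $m(1+3q_f)\ge-2az>-2$. Note that $\Omega_0$ only labels the diagram and need not equal $\Omega_m$.

**Integration.** Take $k=-\kappa^2<0$. Let $\eta=0$ at the big bang and $\eta=\eta_0$ today, and put $\chi=\eta_0-\eta$. Then $r=\kappa^{-1}\sinh\kappa\chi$, so the diagram is reproduced exactly when

$$h^2=\frac{\mu}{a}\,(1+\kappa^2r^2).\tag{6}$$

This determines $a(\eta)$, with $a\propto\eta^2$ near $\eta=0$. Writing $C(x)=\cosh2\kappa x$ and $S(x)=(2\kappa)^{-1}\sinh2\kappa x$, the general solution of (3) is

$$y=c_0C(\eta)+c_1S(\eta)+3\Omega_m\int_0^\eta S(\eta-s)\,a(s)\,ds.\tag{7}$$

The field $\phi=y/a^2$ is bounded at the big bang if and only if $c_0=c_1=0$. We make this choice, and return to its necessity in section 3.

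Along the past light cone, $S(\chi)d\chi=r\,dr$ and $C(\chi)d\chi=f(\kappa r)dr$, where $f(v)=(1+2v^2)/\sqrt{1+v^2}$. Define

$$I=\int_0^{r_\infty}\frac{r\,dr}{1+z},\qquad J(\kappa)=\int_0^{r_\infty}\frac{f(\kappa r)\,dr}{1+z}.\tag{8}$$

The present values $y=1$ and $y'=2+\dot\phi_0$ then give

$$\Omega_m=\frac1{3I},\qquad \dot\phi_0=\frac{J(\kappa)}{I}-2.\tag{9}$$

The equation

$$J(\kappa_*)=2I\tag{10}$$

has exactly one positive root, and $\kappa_*<1$. To see this, note that $f$ is increasing and $f(v)>2v$. So $J$ is strictly increasing and $J(1)>2I$. Next let $T(a)=\int_0^a\sqrt{s/\mu(s)}\,ds>\frac23a^{3/2}$. Then $dT=-a\,dr$ and $J(0)=T(1)\equiv T_0>\frac23$. Integration by parts gives

$$I=\int_0^{T_0}\frac{T\,dT}{a}>\frac34\Big(\frac23\Big)^{2/3}T_0^{4/3}>\frac{T_0}{2},$$

so $J(0)<2I$.

## 3 A particular model

We now choose $\kappa=\kappa_*$, or any value between $\kappa_*$ and 1.

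**Theorem.** *Let the diagram be admissible and let $\kappa_*\le\kappa\le1$. Define $a$ and $\phi$ by (6) and (7), with $c_0=c_1=0$ and $\Omega_m=1/3I$.*

*(i) The field $\phi$ increases strictly from $\phi_i=\Omega_m/[\mu(0)(1+\kappa^2r_\infty^2)]$ at the big bang to 1 today. Equation (4) defines a smooth, single-valued $\omega(\phi)>-3/2$ on $(\phi_i,1)$. This theory reproduces $r(z)$ for all $z\ge0$.*

*(ii) At early times $q\to1/2$, $\dot\phi/H\phi\to0$ and $\omega\to\infty$.*

*(iii) For $\kappa=\kappa_*$, today $\omega=\infty$, $\gamma_{\rm PPN}=\beta_{\rm PPN}=1$ and $\dot G=0$. For $\kappa>\kappa_*$ the present $\omega$ is finite, and these values are approached as $\kappa\to\kappa_*$.*

*(iv) The present deceleration parameter is $q_0=q_f|_{z=0}$. If it is negative and $q_f$ is nondecreasing in $z$, then $q$ changes sign exactly once.*

*(v) Every ghost-free expanding dust solution with this diagram and $\dot\phi_0=0$, whatever its curvature, has $\Omega_k\ge\kappa_*^2$ and $\Omega_m\le1/3I$. Equality in either holds only for the model with $\kappa=\kappa_*$. If $q_0<0$ and $\omega$ is a single-valued function on an interval of $\phi$, that model is the only such solution.*

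The hypothesis of (iv) holds for every accelerating $\Lambda$CDM diagram, that is, for $\Omega_0<2/3$.

**Absence of the ghost.** Since $D=0$ at $\eta=0$, equation (5) shows that $\phi'>0$ implies $D>0$. We prove $\phi'>0$ in four steps, using the function

$$M(a)=a(h^2-\kappa^2)=\mu(1+\kappa^2r^2)-\kappa^2a .$$

It would be constant for an open dust universe in general relativity. From $a'^2=Ma+\kappa^2a^2$ one finds

$$(a^2)''-4\kappa^2a^2=a\,(3M+aM_a).\tag{11}$$

*Step 1: $M$ first decreases, and turns at most once.* Using $r_a=-1/\sqrt{a\mu}$ and $a\,m_a=-(1+mq_f)$, we have

$$M_a=\mu_a(1+\kappa^2r^2)-\kappa^2(1+2m),$$

$$aM_{aa}=a\mu_{aa}(1+\kappa^2r^2)+2\kappa^2\,[1+m(3q_f-1)].$$

As $a\to0$, $m$ diverges while $\mu_a$ and $r$ stay bounded. So $M_a<0$ on an interval $(0,\epsilon]$ which can be chosen independently of $\kappa\in[\kappa_*,1]$. At a zero of $M_a$, the two formulae give $aM_{aa}=\kappa^2B>0$. Thus $M_a$ has at most one zero, and it is positive after that zero.

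*Step 2: $\phi'>0$ at any epoch where $M\le0$ or $M_a\le0$.* Denote values at this epoch by bars. Let $x$ be conformal time measured backwards from it, and set $a(x)=0$ beyond the big bang. By (7),

$$\bar a^2\bar\phi'=\bar y'-2\bar h\bar y=3\Omega_m\int_0^\infty W(x)\,a(x)\,dx,\qquad W=C-2\bar hS.\tag{12}$$

If $\bar M\le0$, then $\bar h\le\kappa$ and $W>0$, which proves the claim.

Otherwise $\bar h>\kappa$, and $W$ changes sign once, from positive to negative, at some $x_0$. Let $b(x)$ be the general relativistic comparison solution

$$\frac{db}{dx}=-\sqrt{\bar Mb+\kappa^2b^2},\qquad b(0)=\bar a,$$

continued by zero after it vanishes at $x=x_1$. Equation (11) with constant $M$ shows that $b^2$ obeys an equation of the form (3), with vanishing data at $x_1$. Hence

$$\bar a^2=3\bar M\int Sb\,dx,\qquad 2\bar h\bar a^2=3\bar M\int Cb\,dx .$$

It follows that $\int Wb\,dx=0$, and in particular $x_0<x_1$.

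By Step 1, $M(a)>\bar M$ for $a<\bar a$. So $a(x)$ reaches each lower value sooner than $b(x)$ does, and $a<b$ on $(0,x_1)$. Where $a>0$, this gives

$$-\frac{d\ln a}{dx}=\sqrt{M(a)/a+\kappa^2}>\sqrt{\bar M/b+\kappa^2}=-\frac{d\ln b}{dx}.$$

The ratio $a/b$ is therefore nonincreasing. With $\lambda=a(x_0)/b(x_0)<1$, the product $W(a-\lambda b)$ is nonnegative everywhere and positive near $x=0$. Consequently

$$\int Wa\,dx=\int W\,(a-\lambda b)\,dx>0 .$$

*Step 3: critical points of $\phi$.* Where $\phi'=0$, equation (4) gives $D=4y^2(M-\Omega_m/\phi)/a$. Substituting $y=\phi a^2$ in (3) and using (11), we find at such a point

$$\frac{\phi''}{\phi}=-\frac{3D}{4y^2}-M_a.\tag{13}$$

Suppose now that $\phi'\ge0$ for all $0<a\le1$, so that $D\ge0$. By Step 2, a zero of $\phi'$ must have $M_a>0$. Then (13) gives $\phi''<0$, and $\phi'$ becomes negative immediately afterwards. Such a zero can therefore occur only at $a=1$. By (9), it occurs there only for $\kappa=\kappa_*$.

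*Step 4: continuation in $\kappa$.* Let $\mathcal K$ be the set of $\kappa\in[\kappa_*,1]$ for which $\phi'\ge0$ on $0<a\le1$. It is closed, because $\phi'$ is continuous in $(\kappa,a)$.

It contains $\kappa=1$. In that case $M(1)=0$, so by Step 1 every epoch has $M_a\le0$ or $M\le0$, and Step 2 applies.

If $\kappa\in\mathcal K$ and $\kappa>\kappa_*$, Step 3 gives $\phi'>0$ on the compact interval $[\epsilon,1]$. This persists for nearby $\kappa$, while Steps 1 and 2 cover $(0,\epsilon]$. Thus $\mathcal K\cap(\kappa_*,1]$ is nonempty, open and closed in $(\kappa_*,1]$. It is the whole interval, and closedness then gives $\kappa_*\in\mathcal K$.

By Step 3, $\phi'>0$ for $a<1$ in every case. So $\phi(\eta)$ can be inverted, and

$$2\omega(\phi)+3=\frac{6\Omega_m}{a^4\phi'^2}\int_0^\eta a^3\phi'\,ds>0.\tag{14}$$

This proves (i), except for the value of $\phi_i$, which is found next.

**The early universe.** Put $c^2=\mu(0)(1+\kappa^2r_\infty^2)/4$ and $\nu=\kappa\tanh\kappa\eta_0$. Equation (6) reads

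$$(\sqrt a)'=\tfrac12\sqrt\mu\,\cosh\kappa\chi=c\,[1-\nu\eta+O(\eta^2)].$$

Together with (7), this gives

$$a=c^2\eta^2[1-\nu\eta+O(\eta^2)],\qquad y=\tfrac14\Omega_mc^2\eta^4[1-\tfrac35\nu\eta+O(\eta^2)],$$

$$h=\frac2\eta-\nu+O(\eta),\qquad \frac{y'}{y}=\frac4\eta-\frac35\nu+O(\eta).$$

Hence $\phi\to\Omega_m/4c^2=\phi_i$ and $\phi'/\phi\to7\nu/5$, so that $\dot\phi/H\phi\to0$. Substitution in (14) gives

$$2\omega+3\sim\frac{24}{7}\,\frac{\phi_i}{\phi-\phi_i}\qquad(\phi\to\phi_i).\tag{15}$$

The limit $q\to1/2$ follows from (18) below. This proves (ii).

**The present epoch.** Let $\alpha=d\ln\phi^{-1/2}/d\psi$, so that $\alpha^2=1/(2\omega+3)$, and let $\beta=d\alpha/d\psi$. The standard weak-field formulae [7] are

$$\gamma_{\rm PPN}-1=-\frac{2\alpha^2}{1+\alpha^2},\qquad \beta_{\rm PPN}-1=\frac{\alpha^2\beta}{2(1+\alpha^2)^2},\qquad G\propto\frac{1+\alpha^2}{\phi}.$$

The last of these gives

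$$\frac{\dot G}{G}=-\frac{\dot\phi}{\phi}\Big(1+\frac{\beta}{1+\alpha^2}\Big).\tag{16}$$

Since $D>0$ today, $\psi'\ne0$. The present values of $\alpha=-\phi'/2\phi\psi'$ and $\beta=\alpha'/\psi'$ are therefore finite and continuous in $\kappa$. At $\kappa=\kappa_*$, both $\dot\phi_0$ and $\alpha$ vanish. This proves (iii). In particular, any upper bounds on $|\gamma_{\rm PPN}-1|$, $|\beta_{\rm PPN}-1|$ and $|\dot G/G|$ are met on a whole interval of $\kappa$.

For $\kappa=\kappa_*$, put $K=D(\eta_0)/4=1-\Omega_m-\Omega_k>0$. Equation (13), with $M_a(1)=1-2q_0-\kappa^2$, gives

$$2\omega+3\sim\frac{1}{\beta_0(1-\phi)}\quad(\phi\to1),\qquad \beta_0=\frac{4K+\Omega_m-2q_0}{6K}>0.\tag{17}$$

This pole is harmless. In the Einstein frame it is a nondegenerate minimum of the matter coupling, of the kind studied by Damour and Nordtvedt [12], and the field passes through it with finite $\psi'$.

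**The signature flip.** Let $N=\ln(1+z)$, so that $q=d\ln h/dN$. From (6),

$$q=q_f+u,\qquad u=\frac{\kappa^2r}{aE\,(1+\kappa^2r^2)}.\tag{18}$$

Since $u$ vanishes at $z=0$ and as $z\to\infty$, $q$ runs from $q_f|_{z=0}$ to $1/2$. Also,

$$\frac{du}{dN}=\frac{\kappa^2}{h^2}-q_fu-2u^2 .$$

At a zero of $q$ we have $q_f=-u$, and this reduces to $\kappa^2/[h^2(1+\kappa^2r^2)]>0$. If $q_f$ is nondecreasing, every zero of $q$ thus has $dq/dN>0$. For $q_0<0$ there is exactly one zero, which proves (iv).

**Necessity.** Consider any ghost-free expanding dust solution with the given diagram. We allow any $k$, and any $P\equiv2+\dot\phi_0>4/r_\infty$. This includes $\dot\phi_0=0$, since $r_\infty>2$.

With $Y=y'/y$, equation (3) and $D\ge0$ give

$$Y'\le-k-\tfrac14Y^2.$$

If $k\ge0$, then $Y\ge P$ in the past and $(1/Y)'\ge1/4$. This forces $r\le\chi<4/P<r_\infty$ at all redshifts, which is a contradiction. So $k=-\kappa^2<0$, and (7) applies.

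Now $D\ge0$ prevents $y'$ from vanishing. Thus $y$ and $y'$ are positive throughout, and $c_0,c_1\ge0$. With $C_0=C(\eta_0)$ and $S_0=S(\eta_0)$, the present values are

$$1=c_0C_0+c_1S_0+3\Omega_mI,\qquad P=4\kappa^2c_0S_0+c_1C_0+3\Omega_mJ.$$

The first equation gives $\Omega_m\le1/3I$. Combining the two gives

$$\frac JI-P=c_0\Big(C_0\frac JI-4\kappa^2S_0\Big)+c_1\Big(S_0\frac JI-C_0\Big).\tag{19}$$

The ratio $J/I$ is a weighted mean of $C/S=2\kappa\coth2\kappa\chi$ over $0<\chi<\eta_0$. Therefore

$$\frac JI>\frac{C_0}{S_0}>\frac{4\kappa^2S_0}{C_0},$$

and both brackets in (19) are positive. We obtain $J(\kappa)\ge PI$, which for $P=2$ means $\kappa\ge\kappa_*$. Equality in either bound holds exactly when $c_0=c_1=0$.

Finally, suppose that $\dot\phi_0=0$ and $q_0<0$. Then $D\ge0$ gives $\kappa^2<1$, so $M_a(1)>0$ and (13) gives $\phi''(\eta_0)<0$. Hence $\phi$ is increasing just before today. By (5), $D(\eta_0)>0$, and by (4), $\omega\to\infty$ as $\phi$ rises to 1. If $\omega$ is single-valued on an interval, $\phi=1$ must be the upper end of that interval. Then $\phi$ is bounded, so $c_0=c_1=0$. This completes the proof of (v). ∎

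**Some numbers.** Take the $\Lambda$CDM diagram with $\Omega_0=0.3$, for which $q_0=-0.55$. Simpson's rule with eight intervals in $\sqrt a$, carried out by hand, gives $r_\infty\approx3.3$ and $I\approx0.77$. It then yields

$$\Omega_m\approx0.44,\qquad \Omega_k\approx0.54,\qquad \phi_i\approx0.21,$$

with the flip at $z\approx0.4$. These estimates are not used in the proofs.

**A flat illustration.** Curvature is needed to match the Hubble diagram, but not to remove the three drawbacks of [5]. For $k=0$, equation (3) has the elementary solution

$$a\propto\eta^2(3-3\eta+\eta^2),\qquad \phi\propto\frac{15-9\eta+2\eta^2}{(3-3\eta+\eta^2)^2},$$

up to a rescaling of $\eta$. Here $a'>0$, and $\phi'$ has the sign of $63-75\eta+27\eta^2-4\eta^3$. This cubic is decreasing, and its zero lies between $5/4$ and $3/2$. Take that zero as the present epoch. Then (14) gives $\omega>-3/2$, with $\omega\to\infty$ at both ends, and $\dot G=0$ today. With $d=3/2-\eta$,

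$$h'=-\frac2{\eta^2}+\frac{3/2-2d^2}{(d^2+3/4)^2}.$$

This increases from $-\infty$ on $(0,3/2]$ and is positive at $\eta=5/4$. So $q=-h'/h^2$ changes sign exactly once before today.

## 4 Discussions

A varying $\omega$ can produce the transition to acceleration without a ghost and without conflict with the weak-field tests of gravity. This answers the question about $\dot G/G$ raised in [5]. It can also reproduce the whole $\Lambda$CDM Hubble diagram. The exclusion of theories without a potential by distances [7, 8, 9] is therefore correct for the nearly flat universes considered there, but it fails when the curvature is left free. No measurement of the geometric distance $d_L(z)$ alone, however precise or deep, can separate this model from $\Lambda$CDM.

The model is nevertheless not a viable description of our universe. By (6), its Hubble rate exceeds that of flat $\Lambda$CDM by the factor $\sqrt{1+\Omega_kr^2}$, which is about 1.4 at $z=2.3$ for the numbers above. Baryon acoustic measurements along and across the line of sight exclude so large a difference [13]. Part (v) shows that no other choice of $\omega(\phi)$ can lower the curvature. Equation (10) thus gives the exact curvature threshold which an independent measurement must beat to exclude the whole class for a given diagram.

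There are other limitations. The early value of $G$ is about five times the present one in the example. We have left out radiation, and any dependence of supernova luminosities on $G$ [8]. The smallness of $\dot G$ holds near the present epoch only, so today has to lie close to the pole (17), which is a tuning. Finally, although the solution never meets the degenerate value $\omega=-3/2$, we have not studied the growth of its perturbations. That would be the natural next step.
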